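\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\theenumi)}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\La{\Lambda}
\newcommand\vn{\varnothing}
\newcommand\ls{\leqslant}
\newcommand\gs{\geqslant}
\newcommand\dom{\trianglerighteq}
\newcommand\bbc{\mathbb C}
\newcommand\bbz{\mathbb Z}
\newcommand\spf[1]{\check{\mathrm f}_{#1}}
\newcommand\f[1]{\mathrm f_{#1}}
\newcommand\sF{\check F}
\newcommand\sG{\check{\mathrm G}}
\newcommand\Sh{\mathsf h}
\newcommand\Se{\mathsf e}
\newcommand\Ss{\mathsf s}
\newcommand\SP{\mathsf P}
\newcommand\SQ{\mathsf Q}
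\newcommand\fm[2]{\langle#1,#2\rangle}
\newcommand\lr[3]{\mathrm c^{#1}_{#2#3}}

\title{A short proof of the canonical basis formula\\for RoCK weight spaces in type $A^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of Fayers's formula for the canonical basis in the RoCK weight spaces of the level-$1$ Fock space of type $A^{(2)}_{2n}$. We embed these weight spaces in a ring of symmetric functions so that certain monomials in the divided powers act by multiplication; the canonical basis vectors are then products of supersymmetric Schur functions. The same calculation yields Fayers's theorem comparing canonical bases in types $A^{(1)}_n$ and $A^{(2)}_{2n}$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the canonical basis of the basic representation of $U_q(A^{(2)}_{2n})$, which Leclerc and Thibon \cite{lt} linked to the spin decomposition numbers of symmetric groups in characteristic $2n+1$. Closed formul\ae{} for this basis are rare. Fayers \cite[Theorem 8.2]{fay} found one for the weight spaces attached to the \emph{RoCK blocks} of Kleshchev and Livesey \cite{kl}, in terms of Littlewood--Richardson coefficients and inverse Kostka polynomials. Fayers, Kleshchev and Morotti \cite{fkm} then used it to determine the decomposition numbers of spin RoCK blocks of abelian defect.

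The proof in \cite{fay} is indirect. It relates type $A^{(2)}_{2n}$ to type $A^{(1)}_{n-1}$ through the LLT algorithm, and passes to type $A^{(1)}_n$ by a runner removal theorem. Three further comparisons of coefficients, a dual Pieri rule and an induction lead to a comparison theorem for canonical bases \cite[Theorem 7.4]{fay}. This is finally combined with the formula in type $A^{(1)}_n$ due to Chuang and Tan \cite{ct} and Leclerc and Miyachi \cite{lm}.

Our proof of the formula (Theorem \ref{main}) stays in type $A^{(2)}$ and has no induction on canonical basis vectors. It needs only the action on the Fock space, the defining properties of the canonical basis, and textbook facts about symmetric functions. We match each standard basis vector with a product of Schur functions and one modified Hall--Littlewood function, and show that certain monomials $\sF_{j,k}$ then act as multiplication by complete supersymmetric functions. The powers of $q$ are handled by writing them as values of a bilinear form, after which they telescope. The canonical basis can then be written down. We do the calculation under hypotheses weak enough to give the comparison theorem as well, in full and without a runner removal theorem (Theorem \ref{compare}). That occupies the last section, on which nothing earlier depends.

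Several ideas come from earlier work. The plan of realising Pieri rules by monomials in divided powers is the one used in type $A^{(1)}$ in \cite{ct,lm}, and the formulation with several alphabets is from \cite{lm}. The $\sF_{j,k}$ are divided-power versions of the Gelfand--Graev words of \cite{kl}. At $q=1$ they are used in \cite{fkm} and by Kleshchev \cite{kle}, who relates them to products of symmetric functions; Proposition \ref{mult} is a $q$-analogue of this relationship. The case $j=0$, and its connection with Hall--Littlewood functions at $t=-q^2$, is studied in \cite[\S6]{fay}. From there we also borrow the notion of separation and the device of cutting the abacus at an unused row. The deduction of the comparison theorem in our last section follows the outline of \cite[\S\S4, 7]{fay}.

\section{Background}

In this section we fix notation for partitions and recall the Fock space. Throughout, $n\gs1$ and $h=2n+1$, and we write $v=q^2$ and $t=-q^2$ for an indeterminate $q$.

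\subsection{Partitions and the bar-abacus}

We write $|\la|$, $\ell(\la)$ and $\la'$ for the size, length and conjugate of a partition $\la$, and $\dom$ for the dominance order. A partition $\al$ is \emph{$h$-strict} if all its repeated parts are divisible by $h$. It is then \emph{restricted} if $\al_r-\al_{r+1}\ls h$ for all $r$, with strict inequality when $h\mid\al_r$.

The \emph{bar-abacus} has runners $0,\dots,h-1$, with position $rh+i$ in row $r\gs0$ of runner $i$. We display $\al$ with a bead at position $\al_r$ for each $r$, so position $0$ holds infinitely many beads. Call a runner \emph{ordinary} if its positions may hold at most one bead; here this means every runner except runner $0$. Removing an \emph{$h$-bar} means moving a bead up one row, or deleting the beads in positions $i$ and $h-i$ for some $1\ls i\ls n$. Doing this as often as possible leaves the \emph{bar-core} of $\al$, and the number of steps is its \emph{bar-weight}.

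Adding a node in column $p+1$ of the Young diagram moves a bead from position $p$ to position $p+1$. If $p$ is on runner $i$, the node has \emph{bar-residue} $\min\{i,h-1-i\}$. A node of bar-residue $i$ is \emph{$i$-bar-addable} if adding it, perhaps along with other nodes of bar-residue $i$, gives an $h$-strict partition; \emph{$i$-bar-removable} nodes are defined in the same way.

We identify a set or multiset $X$ of rows with its multiplicity function $r\mapsto X(r)$, so that we can add and subtract. The symbols $\subseteq,\cap,\cup,\setminus$ refer to underlying sets, intervals consist of integers, and $X^+$ is obtained by adding $1$ to each element of $X$.

Say that $\al$ is \emph{one-sided} if runners $n+1,\dots,h-1$ are empty. In this case we always write $A_i$ for the multiset of rows of the beads on runner $i$. The \emph{bar-quotient} of $\al$ is $(\al(0),\dots,\al(n))$, where the parts of $\al(0)$ are the elements of $A_0$, and for $i\gs1$ the parts of $\al(i)$ count the gaps above the beads on runner $i$.

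\subsection{The Fock space in type $A^{(2)}$}

The Fock space \cite{kmpy,lt} is a $U_q(A^{(2)}_{2n})$-module with the $h$-strict partitions as a $\bbc(q)$-basis. Put $q_0=q$, $q_n=v^2$ and $q_i=v$ for $0<i<n$. The divided powers of the generators $\spf0,\dots,\spf n$ act by the rule \cite[\S3.1]{fwt2}
\begin{equation}\label{action}
\spf i^{(k)}\al=\sum_\be N\,q_i^{\nu(\al,\be)}\be.
\end{equation}
Here $\be$ ranges over the $h$-strict partitions obtained by adding $k$ nodes of bar-residue $i$ to $\al$. Each new node contributes to $\nu(\al,\be)$ the number of $i$-bar-addable nodes of $\be$ in earlier columns, less the number of $i$-bar-removable nodes of $\al$ in earlier columns. The factor $N$ is the product of $1-t^{m_r}$ over those $r\gs1$ for which there is a new node in column $rh+1$ but none in column $rh$, where $m_r$ is the multiplicity of the part $rh$ in $\al$.

The submodule generated by $\vn$ has a \emph{bar involution}, which sends $q$ to $q^{-1}$, fixes $\vn$ and commutes with all the $\spf i^{(k)}$. A \emph{bar-invariant} vector means a fixed vector in this submodule. The \emph{canonical basis} of the submodule \cite{lt}, \cite[\S3.2]{fwt2} consists of bar-invariant vectors
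\[
\sG(\be)=\sum_\al\check{\mathrm d}_{\al\be}\,\al\qquad(\be\text{ restricted}).
\]
They satisfy $\sG(\be)\equiv\be$, where $\equiv$ means that all coefficients of the difference lie in $q\bbc[q]$. Moreover $\check{\mathrm d}_{\al\be}=0$ unless $\al\dom\be$ and $\al,\be$ have the same bar-core. In particular, a bar-core $\ga$ equals $\sG(\ga)$ and so is bar-invariant. We recognise canonical basis vectors by the following standard argument.

\begin{lemma}\label{recog}
Suppose $Y$ is bar-invariant.
\begin{enumerate}
\item If every restricted partition has coefficient in $q\bbc[q]$ in $Y$, then $Y=0$.
\item If $Y\equiv\be$ for an $h$-strict partition $\be$, then $\be$ is restricted and $Y=\sG(\be)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=\sum a_\mu\sG(\mu)$; each $a_\mu$ is fixed by $q\mapsto q^{-1}$. If $\mu$ is minimal with $a_\mu\neq0$, then $a_\mu$ is the coefficient of $\mu$ in $Y$, and it cannot lie in $q\bbc[q]$. This proves (1). In (2), part (1) shows first that $\be$ is restricted, and then that $Y-\sG(\be)=0$.
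\end{proof}

\section{Symmetric functions}

In this section we state the Pieri rules on the abacus. Let $\La$ be the ring of symmetric functions over $\bbc(q)$. We write $\Sh_a$, $\Se_a$ and $\Ss_\la$ for the complete, elementary and Schur functions, $\lr\la\si\tau$ for the Littlewood--Richardson coefficients, and $\SP_\la$ for the Hall--Littlewood functions with parameter $t$. The Kostka polynomials are defined by $\Ss_\la=\sum_\mu K_{\la\mu}(t)\SP_\mu$. By \cite[III.2, III.6]{macd}, the entries $K_{\la\mu}(t)$ and $K^{-1}_{\la\mu}(t)$ of this matrix and its inverse lie in $\bbz[t]$, vanish unless $\la\dom\mu$, equal $1$ if $\la=\mu$, and are divisible by $t$ otherwise.

Let $(\SQ'_\la)$ be the basis dual to $(\SP_\la)$ for the inner product making the Schur functions orthonormal. Then
\begin{equation}\label{kostka}
\SQ'_\pi=\sum_\rho K_{\rho\pi}(t)\Ss_\rho,\qquad \Ss_\si=\sum_\pi K^{-1}_{\pi\si}(t)\SQ'_\pi.
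\end{equation}
The one-variable branching rule for $\SP_\la$ \cite[III, (5.8$'$) and (5.14$'$)]{macd} says, in dual form, that
\begin{equation}\label{hl}
\Sh_a\SQ'_\mu=\sum_\la\psi_{\la/\mu}\SQ'_\la.
\end{equation}
The sum is over horizontal strips $\la/\mu$ of size $a$. The coefficient $\psi_{\la/\mu}$ is the product of $1-t^{m_r(\mu)}$ over those $r\gs1$ such that $\la/\mu$ meets column $r+1$ but not column $r$, where $m_r(\mu)$ is the multiplicity of $r$ in $\mu$.

For a one-sided partition $\al$, put $[A_0]=\SQ'_{\al(0)}$ and $[A_i]=\Ss_{\al(i)}$ for $i\gs1$. When $|A_1|,\dots,|A_n|$ are fixed, we identify $\al$ with the element
\begin{equation}\label{ident}
[A_0]\otimes\dots\otimes[A_n]=\SQ'_{\al(0)}(X_0)\,\Ss_{\al(1)}(X_1)\cdots\Ss_{\al(n)}(X_n)
\end{equation}
of $\La^{\otimes(n+1)}$, where $X_0,\dots,X_n$ are separate alphabets. For a finite set $R$ of rows, let $N(R)=\prod_{r\in R,\,r>0}(1-t^{A_0(r)})$. A \emph{strip} for runner $j$ is a finite set $S$ of rows such that
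\[
S\subseteq A_j\cup S^+,\qquad\text{and}\quad A_j\cap S^+=\emptyset\ \text{ if runner $j$ is ordinary}.
\]

\begin{lemma}\label{pieri}
\leavevmode
\begin{enumerate}
\item If $0\in A_j$, then $\Sh_a[A_j]=\sum_S\psi(S)[A_j-S+S^+]$, summed over strips of size $a$. Here $\psi(S)=1$ if runner $j$ is ordinary, and $\psi(S)=N(S\setminus S^+)$ otherwise.
\item If runner $i$ is ordinary and $[0,b)\subseteq A_i$, then $\Se_b[A_i]=\sum_R[A_i-R+R^+]$, summed over $b$-sets $R$ with $A_i\cap R^+\subseteq R\subseteq A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For runner $0$, part (1) is \eqref{hl}, with $S^+$ the set of columns met by $\la/\mu$. On an ordinary runner, a strip moves beads down through $a$ rows in total, no bead reaching the old position of the next; this adds a horizontal strip. In (2), $b$ beads each move down one row, which adds a vertical strip. The hypotheses provide enough beads for all such strips to occur, so these are the classical Pieri rules \cite[I, (5.16) and (5.17)]{macd}.
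\end{proof}

\section{Gelfand--Graev monomials}

This section contains our one substantial calculation: the action of
\[
\sF_{j,k}=\bigl(\spf j^{(k)}\cdots\spf1^{(k)}\bigr)\ \spf0^{(2k)}\ \bigl(\spf1^{(k)}\cdots\spf j^{(k)}\bigr)\bigl(\spf{j+1}^{(2k)}\cdots\spf{n-1}^{(2k)}\bigr)\ \spf n^{(k)}
\]
for $0\ls j<n$ and $k\gs1$. The bracketed products may be empty. A \emph{run} of a monomial on $\al$ is a choice of a term of \eqref{action} for each factor in turn, and its \emph{coefficient} is the product of the coefficients of these terms.

\subsection{A bilinear form}

For finitely supported functions on the set of rows, define
\[
\fm XY=\sum_{r<s}X(r)Y(s),\qquad X\cdot Y=\sum_rX(r)Y(r).
\]
Then
\begin{equation}\label{shift}
\fm X{Y^+-Y}=X\cdot Y,\qquad\fm{X-X^+}Y=X^+\cdot Y.
\end{equation}
Suppose $i>0$ in \eqref{action} and column $p+1$ has bar-residue $i$. For each new node further right, this column contributes to $\nu(\al,\be)$ the amount
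\begin{equation}\label{local}
(\text{beads at $p$ after the moves})-(\text{beads at $p+1$ before the moves}).
\end{equation}
So if beads move only from runner $i$, in the rows $D$, and any other runners involved are empty, then $\nu=\fm{X-Y}D$, where $X$ is runner $i$ afterwards and $Y$ is runner $i+1$ beforehand. For $i=0$ we need the following.

\begin{lemma}\label{zero}
Suppose $\al$ has beads in the rows $C$ on runner $1$ and in the rows $D$ on runner $h-1$, with $|D|=k$. Let $\be$ be obtained by moving all the beads on runner $h-1$ to runner $0$, and then moving a bead from runner $0$ to runner $1$ in each row of a $k$-set $E$. Then
\[
\tfrac12\nu(\al,\be)=\fm D{E-D}-\fm C{E+D^+}.
\]
\end{lemma}

\begin{proof}
Let group $0$ consist of column $1$, and group $r\gs1$ of columns $rh$ and $rh+1$. The new nodes are in columns $rh$ for $r\in D^+$ and $rh+1$ for $r\in E$. The possibilities for group $r\gs1$ are as follows, where $\epsilon$ is $1$ if $rh$ is a part of $\al$ and $0$ otherwise.
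\[
\begin{array}{l|cccccc}
D^+(r),\ E(r),\ C(r)&0,0,0&0,0,1&0,1,0&1,0,0&1,0,1&1,1,0\\\hline
\text{bar-addable nodes of }\be&\epsilon&0&0&1&0&0\\
\text{bar-removable nodes of }\al&\epsilon&2&1&0&1&0
\end{array}
\]
So for each new node in a later group, group $r$ contributes $(D^+-E-2C)(r)$; group $0$ contributes $1-E(0)-2C(0)$. The only contribution within a group $r\gs1$ is $-1$, when $r\in E\setminus D^+$. Hence a new node in group $s$ receives $1+\sum_{r<s}(D^+-E-2C)(r)$, less $1$ if $s\in E\setminus D^+$. This is also correct for $s=0$. Summing over the $2k$ new nodes,
\[
\nu(\al,\be)=k+D^+\cdot E+\fm{D^+-E}{D^++E}-2\fm C{E+D^+}.
\]
Now $\fm XX=\binom k2$ for any $k$-set $X$, while $D^+\cdot E+\fm{D^+}E=\fm DE$ and $\fm E{D^+}=k^2-\fm DE$. So the first three terms add up to $2\fm DE-2\fm DD$.
\end{proof}

\subsection{Once round the abacus}

In this subsection $\al$ is one-sided, and we consider a run on $\al$ of a monomial
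\[
\spf0^{(2k)}\spf1^{(k_1)}\cdots\spf{n-1}^{(k_{n-1})}\spf n^{(k)}.
\]
For $0\ls i\ls n$, let $D_i$ be the set of rows in which a bead leaves runner $i$. The run is \emph{complete} if it ends at a one-sided partition. This means that the $k$ beads leaving runner $n$ are advanced by every factor, and so reach runner $0$ in the rows $D_n^+$.

\begin{lemma}\label{circuit}
A complete run has coefficient $N(D_0\setminus D_n^+)\,v^e$, where
\[
e=\fm{D_n}{D_0-D_n}+\sum_{i=1}^n\fm{A_i-D_i}{D_i-D_{i-1}}.
\]
\end{lemma}

\begin{proof}
Put $C_i=A_i-D_i$ for $1\ls i\ls n$, and $C_0=C_{n+1}=0$. We claim that the factor with subscript $i$ contributes
\[
\fm{C_i-C_{i+1}}{D_i+D_n^+}
\]
to the exponent of $v$, with an extra $\fm{D_n}{D_0-D_n}$ if $i=0$. For $i=0$ this is Lemma \ref{zero}. For $0<i<n$, the quantity \eqref{local} is given by $C_i-C_{i+1}$ on runner $i$, and is zero on runner $h-1-i$. A move from runner $i$ in row $r$ counts the rows before $r$, while a move from runner $h-1-i$ counts row $r$ as well; this gives the claim. For $i=n$ the contribution is $2\fm{C_n}{D_n}$, which equals $\fm{C_n}{D_n+D_n^+}$ since $C_n\cdot D_n=0$.

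When we sum over $i$, the terms involving $D_n^+$ telescope to zero, leaving $e$. The factor $N(D_0\setminus D_n^+)$ comes directly from \eqref{action}.
\end{proof}

\begin{lemma}\label{complete}
\leavevmode
\begin{enumerate}
\item If $n\gs2$, $k_1=k$ and $A_0\subseteq A_1$, then every run is complete and has $D_0=D_n^+$.
\item If $x=\max A_0$ and $[0,x+k)\subseteq A_i$ for $1\ls i\ls n$, then every run is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\spf1^{(k)}$ brings $a\ls k$ beads to runner $h-1$, so that $|D_1|=k-a$. A bead can then leave runner $0$ only if it has just come from runner $h-1$ or its row is in $D_1$. So at most $2a+(k-a)$ moves are available to $\spf0^{(2k)}$. Hence $a=k$ and all these moves are made.

(2) Take $r\in D_0$. If $r<x+k$, the beads on runners $1,\dots,n$ in row $r$ must all have moved, so $r\in D_n$. If $r>x$, the bead came from runner $h-1$, so $r-1\in D_n$ and the bead uses two of the $2k$ moves of the last factor. In particular $[x,x+k]\not\subseteq D_0$, since that would take $2k+1$ moves. Choose $y\in[x,x+k]\setminus D_0$. Sending $r$ to $r$ for $r<y$ and to $r-1$ for $r>y$ injects $D_0$ into $D_n$. So $|D_0|\ls k$, and the last factor must move $k$ beads off runner $h-1$.
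\end{proof}

\subsection{Separated partitions}

Fix $j$ and $k$, let $\al$ be one-sided, and put $x=\max A_j$. Say that $\al$ is \emph{$(j,k)$-separated} if
\[
A_0\subseteq\dots\subseteq A_j\qquad\text{and}\qquad[0,x+k)\subseteq A_i\ \text{ for }j<i\ls n.
\]
A \emph{chain of size $b$} is a sequence $D=(D_j,\dots,D_n)$ of $b$-sets of rows with
\[
A_i\cap D_{i-1}\subseteq D_i\subseteq A_i\qquad(j<i\ls n).
\]
It is \emph{admissible} if $D_j\subseteq A_j\cup D_n^+$ and, when runner $j$ is ordinary, $A_j\cap D_n^+=\emptyset$. It is \emph{closed} if $D_j=D_n^+$. In either case we define $\al^D$ by replacing $A_i$ with $A_i-D_i+D_{i-1}$ for $i>j$, and $A_j$ with $B=A_j-D_j+D_n^+$. We also put
\[
z(D)=\sum_{i=j+1}^n\fm{A_i-D_i}{D_i-D_{i-1}}.
\]

\begin{lemma}\label{chains}
If $\al$ is $(j,k)$-separated, then $\sF_{j,k}\al=\sum_Dc(D)v^{z(D)}\al^D$, summed over admissible chains of size $k$, where
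\[
c(D)=\begin{cases}
v^{k+\fm B{D_j}-\fm{A_j}{D_n^+}}&\text{if runner $j$ is ordinary,}\\
N(D_0\setminus D_n^+)\,v^{\fm{D_n}{D_0-D_n}}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
If $j=0$, every run is complete by Lemma \ref{complete}(2), so each $D_i$ has size $k$. The moves are possible exactly when $D$ is an admissible chain, and Lemma \ref{circuit} gives the coefficient.

Suppose $j>0$, and apply Lemma \ref{complete}(1) to the factors up to and including $\spf0^{(2k)}$. They move $k$-sets $D_n,\dots,D_{j+1}$ off runners $n,\dots,j+1$, move nothing off runners $j,\dots,1$, and deliver $k$ new beads to runner $1$ in the rows $D_n^+$. Write $C=A_{j+1}-D_{j+1}$. By Lemma \ref{circuit} and \eqref{shift}, the coefficient so far is the power of $v$ with exponent
\[
k-\fm{A_1}{D_n^+}+\fm C{D_{j+1}}+\sum_{i>j+1}\fm{A_i-D_i}{D_i-D_{i-1}}.
\]
For $1\ls i<j$ we have $A_i\subseteq A_{i+1}$, so the next factor $\spf i^{(k)}$ must move the $k$ new beads, and it adds $\fm{A_i-A_{i+1}}{D_n^+}$ to the exponent. These beads can reach runner $j$ exactly when $A_j\cap D_n^+=\emptyset$. Finally $\spf j^{(k)}$ moves any $k$-set $D_j\subseteq A_j\cup D_n^+$ disjoint from $C$, adding $\fm{B-C}{D_j}$. So runs correspond to admissible chains, and the exponents have the stated sum.
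\end{proof}

Now we split an admissible chain into a strip and a closed chain. Define
\[
T_b\al=\sum_Ev^{b+z(E)}\al^E,
\]
summed over closed chains of size $b$. This operator involves only runners $j+1,\dots,n$. For a closed chain $E$ of size $b$,
\begin{equation}\label{low}
\text{if $[0,p)\subseteq A_i$ for $j<i\ls n$, then every $E_i$ lies in $[p-b,\infty)$.}
\end{equation}
Indeed, if $r<p$ lies in $E_i$, then it lies in $E_{i+1},\dots,E_n$, and so $r+1\in E_j$. Repeating this gives $[r,p)\subseteq E_n$.

\begin{propn}\label{factor}
If $\al$ is $(j,k)$-separated, then $\sF_{j,k}\al=\sum_{a+b=k}\Sh_a(X_j)\,T_b\al$.
\end{propn}

\begin{proof}
Take a strip $S$ for runner $j$ of size $a$ and a closed chain $E$ of size $b=k-a$. If $r\in S$ and $r>x$ then $r-1\in S$, so $S\subseteq[0,x+a)$. By \eqref{low}, each $E_i$ lies in $[x+a,\infty)$. So the $D_i=S+E_i$ are $k$-sets, and they form an admissible chain because $S\subseteq A_i$ for $i>j$ and $A_j\cap E_n^+=\emptyset$. The map $(S,E)\mapsto D$ is injective, since $D_n^+-D_j=S^+-S$ determines $S$.

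For surjectivity, take an admissible chain $D$ of size $k$. Choose $y\in[x,x+k]\setminus D_j$ and put $S=D_j\cap[0,y)$. Then $S\subseteq A_i$ for $i>j$, so $S\subseteq D_i$ for all $i$, and the sets $E_i=D_i-S$ form a chain. The elements of $E_j$ exceed $y$, so lie in neither $A_j$ nor $S^+$. Admissibility therefore gives $E_j\subseteq E_n^+$, and these sets have the same size, so $E$ is closed. As $S\cap E_n^+=S\cap E_j=\emptyset$, admissibility now says that $S$ is a strip.

Under this bijection, $\al^D$ is $\al^E$ with $A_j$ replaced by $B=A_j-S+S^+$. Since $\fm S{E_i}=ab$ for every $i$, we have $z(D)=z(E)$. By Lemmas \ref{pieri}(1) and \ref{chains}, it remains to check that $c(D)=\psi(S)v^b$. If runner $j$ is ordinary, then \eqref{shift} and $S^+\cdot E_j=S\cdot E_n=0$ show that the exponent in $c(D)$ is
\[
k-\fm{A_j}{S^+-S}-\fm{S-S^+}{D_j}=k-(A_j+S^+)\cdot S=k-a=b.
\]
Otherwise it is $\fm{D_n}{E_n^+-E_n}=D_n\cdot E_n=b$, and $D_0\setminus D_n^+=S\setminus S^+$.
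\end{proof}

\section{Canonical bases for Rouquier bar-cores}

In this section we prove the main result. Take $w\gs1$, and let $\ga$ be a bar-core with $c_i$ beads on runner $i$ for $1\ls i\ls n$. We assume that $\ga$ is \emph{$w$-Rouquier}: setting $c_0=1$, this means that $c_i-c_{i-1}\gs w-1$ for $1\ls i\ls n$.

\begin{lemma}\label{rock}
Suppose $d\ls w$. The $h$-strict partitions $\al$ with bar-core $\ga$ and bar-weight $d$ are the one-sided partitions with $|A_i|=c_i$ for $1\ls i\ls n$ and $\sum_i|\al(i)|=d$. They satisfy
\[
[0,\max A_j+w-d)\subseteq A_i\qquad(0\ls j<i\ls n).
\]
\end{lemma}

\begin{proof}
The bar-core $\ga$ has parts $1,\dots,n$, so is one-sided. As we add bars to $\ga$, position $i\in[1,n]$ stays occupied until all $c_i\gs w$ beads on runner $i$ have moved down. So each of the first $w$ steps moves a bead down one row, which gives the first statement. The first gap on runner $i$ is in row $c_i-\ell(\al(i))$, and $\max A_j=c_j-1+\al(j)_1$. The difference is at least $w-d$.
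\end{proof}

Thus \eqref{ident} identifies the weight space with bar-core $\ga$ and bar-weight $d\ls w$ with the degree $d$ component of $\La^{\otimes(n+1)}$, and $\ga$ with $1$. For $0\ls j<n$, define a ring homomorphism $\phi_j:\La\to\La^{\otimes(n+1)}$ by
\begin{equation}\label{phi}
\phi_j(\Ss_\la)=\sum_{\si,\tau}\lr\la\si{\tau'}\,v^{|\tau|}\,\Ss_\si(X_j)\Ss_\tau(X_{j+1}).
\end{equation}
This is the coproduct of $\La$ followed by the automorphism $\Ss_{\tau'}\mapsto v^{|\tau|}\Ss_\tau$ of the second factor.

\begin{propn}\label{mult}
If $\al$ has bar-core $\ga$ and bar-weight at most $w-k$, then $\sF_{j,k}\al=\phi_j(\Sh_k)\,\al$.
\end{propn}

\begin{proof}
By Lemma \ref{rock}, $\al$ is $(j,k)$-separated and $A_0\subseteq\dots\subseteq A_n$. So any chain $E$ has $E_{j+1}\subseteq\dots\subseteq E_n$, and the closed chains are the sequences $(R^+,R,\dots,R)$ with $A_{j+1}\cap R^+\subseteq R\subseteq A_{j+1}$. For these, $z(E)=-(A_{j+1}-R)\cdot R=0$ by \eqref{shift}. Lemma \ref{pieri}(2) now gives $T_b\al=v^b\Se_b(X_{j+1})\al$ for $b\ls k$. Since $\phi_j(\Sh_k)=\sum_{a+b=k}v^b\Sh_a(X_j)\Se_b(X_{j+1})$, the result follows from Proposition \ref{factor}.
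\end{proof}

\begin{thm}[{\cite[Theorem 8.2]{fay}}]\label{main}
Let $\ga$ be a $w$-Rouquier bar-core, and let $\al,\be$ be $h$-strict partitions with bar-core $\ga$ and bar-weight $w$. The partition $\be$ is restricted exactly when $\be(n)=\vn$, and in that case
\[
\sG(\be)=\prod_{j=0}^{n-1}\phi_j(\Ss_{\be(j)}).
\]
Consequently
\[
\check{\mathrm d}_{\al\be}=q^{2\sum_ii(|\al(i)|-|\be(i)|)}\sum K^{-1}_{\al(0)\si(0)}(-q^2)\prod_{i=1}^n\lr{\al(i)}{\si(i)}{\tau(i)}\lr{\be(i-1)}{\si(i-1)}{\tau(i)'},
\]
summing over partitions $\si(0),\dots,\si(n-1),\tau(1),\dots,\tau(n)$, with $\si(n)=\vn$.
\end{thm}

\begin{proof}
Suppose $\be(n)\neq\vn$, and let $r$ be the row of the first gap on runner $n$. By Lemma \ref{rock}, no other runner has a bead below row $r$. So the $h$ positions starting at $rh+n$ are empty and are followed by a bead, and $\be$ is not restricted.

Now suppose $\be(n)=\vn$, and let $Y=\prod_j\phi_j(\Ss_{\be(j)})$. Schur functions are integer polynomials in the $\Sh_k$, so Proposition \ref{mult} expresses $Y$ as an integer combination of vectors $\sF_{j_1,k_1}\cdots\sF_{j_s,k_s}\ga$ with $k_1+\dots+k_s=w$. Hence $Y$ is bar-invariant. By \eqref{phi} and \eqref{kostka}, $Y\equiv\prod_j\Ss_{\be(j)}(X_j)\equiv\be$. So Lemma \ref{recog}(2) shows that $\be$ is restricted and $Y=\sG(\be)$.

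To obtain the coefficients, we use \eqref{phi} to write
\[
Y=\sum\Ss_{\si(0)}(X_0)\prod_{i=1}^nv^{|\tau(i)|}\,\lr{\be(i-1)}{\si(i-1)}{\tau(i)'}\,\Ss_{\si(i)}(X_i)\Ss_{\tau(i)}(X_i),
\]
and expand the first factor by \eqref{kostka} and the others in Schur functions. A term contributing to the coefficient of $\al$ has $|\al(i)|-|\be(i)|=|\tau(i)|-|\tau(i+1)|$ for $1\ls i\ls n$, where $\tau(n+1)=\vn$. So $\sum_i|\tau(i)|=\sum_ii(|\al(i)|-|\be(i)|)$.
\end{proof}

\begin{eg}
Let $h=3$, $w=2$ and $\ga=(4,1)$. Direct calculation from \eqref{action} gives
\begin{align*}
\sF_{0,2}\ga&=(6,4,1)+q^2(7,3,1)+q^4(7,4),\\
(\sF_{0,1}^2-\sF_{0,2})\ga&=(4,3^2,1)+q^2(6,4,1)+q^2(7,3,1)+q^4(10,1).
\end{align*}
These are the two canonical basis vectors, corresponding to $\Ss_{(2)}=\Sh_2$ and $\Ss_{(1^2)}=\Sh_1^2-\Sh_2$. The first two terms of the second vector come from $\Ss_{(1^2)}=\SQ'_{(1^2)}+q^2\SQ'_{(2)}$.
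\end{eg}

\section{Comparison with type $A^{(1)}$}

We finish by deducing the comparison theorem from Proposition \ref{factor}.

\subsection{The Fock space in type $A^{(1)}$}

For $m\gs2$, the Fock space for $U_v(A^{(1)}_{m-1})$ has all partitions as a basis. We display $\la$ on $m$ ordinary runners, with beads at $\la_r+s-r$ for $1\ls r\ls s$, where $s\gs\ell(\la)$ is fixed modulo $m$. We label each generator by the runner from which it moves beads. Divided powers act as in \eqref{action}, with $N=1$, $q_i=v$ and the usual addable and removable nodes. Suppose $k$ beads in the rows $D$ move, $X$ is the runner they leave (afterwards) and $Y$ the runner they enter (beforehand). By \eqref{local}, the exponent of $v$ is
\begin{equation}\label{typea}
\fm{X-Y}D,\qquad\text{or}\qquad k+\fm XD-\fm Y{D^+}\ \text{ for moves from the last runner}.
\end{equation}
In the second case we require position $0$ to be occupied, so that every addable node is visible in the display.

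The canonical basis vectors $\mathrm G(\mu)$ are labelled by the \emph{$m$-restricted} partitions, those with $\mu_r-\mu_{r+1}<m$ for all $r$. They have the same properties as the $\sG(\be)$, with $m$-cores in place of bar-cores, so Lemma \ref{recog} holds here too. We also use the ladder vectors of \cite[\S6.2]{llt}, with all partitions conjugated. For $m$-restricted $\mu$, the vector $L(\mu)$ is $\mu$ plus a $\bbz[v,v^{-1}]$-combination of partitions strictly dominating $\mu$. We have $L(\vn)=\vn$, and otherwise $L(\mu)=\mathrm f^{(k)}L(\mu^-)$ for some $k$ and some $m$-restricted $\mu^-\subset\mu$, where $\mathrm f$ is the generator having the residue of the last node in the last row of $\mu$.

\subsection{Super-separated pairs}

Fix $l\gs1$, and let $W$ be the $\bbc(q)$-space whose basis consists of the tuples $A=(A_1,\dots,A_n)$ of sets of rows with $\sum_i|A_i|=l$. We regard $A$ also as the partition it displays on $n$ runners numbered $1,\dots,n$; the first gap is then at position $l-\ell(A)$.

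Given a partition $\pi$, let $\pi\|A$ be the one-sided partition $\al$ with $\al(0)=\pi$ and runners $A_1,\dots,A_n$. We identify it with $\SQ'_\pi\otimes A\in\La\otimes W$. To define a partition $\pi|A$ on $n+1$ ordinary runners, adjoin to $A$ a runner $0$ with a single bead in row $0$, insert $g\gs\ell(\pi)$ full rows at the top, and lower the $r$th lowest bead on runner $0$ by $\pi_r$ rows for each $r$. Following \cite[\S7]{fay}, define a linear map to the Fock space of type $A^{(1)}_n$ by
\[
\Theta(\pi\|A)=\sum_\rho K_{\rho\pi}(-q^2)\,\rho|A;\qquad\text{equivalently,}\quad\Theta(\Ss_\pi\otimes A)=\pi|A.
\]
(If $\al=\vn\|A$, then $\pi\|A$ and $\pi|A$ are written $\pi\|\al$ and $\pi|\psi\al$ in \cite{fay}.) For $u\gs0$, the pair $(\pi,A)$ is \emph{$u$-super-separated} if $[0,|\pi|+u)\subseteq A_i$ for all $i$. Let $\mathcal S_u$ be the span of the corresponding $\pi\|A$. Call $Y\in\La\otimes W$ \emph{good} if $Y$ and $\Theta Y$ are both bar-invariant.

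\begin{lemma}\label{good}
The operator $\sF_{0,k}$ maps $\mathcal S_{k+u}$ to $\mathcal S_u$, and sends good vectors in $\mathcal S_{k+u}$ to good vectors.
\end{lemma}

\begin{proof}
By Proposition \ref{factor}, $\sF_{0,k}$ acts on $\mathcal S_{k+u}$ as $\sum_{a+b=k}\Sh_a\otimes T_b$, so the first statement follows from \eqref{low}. Now apply $F=\f0^{(k)}\cdots\f n^{(k)}$ to $\pi|A$, where $(\pi,A)$ is $k$-super-separated, writing $A_0,\dots,A_n$ for the moment for the runners of this display. The runs correspond to admissible chains of size $k$ with $j=0$, runner $0$ now being ordinary. With $C_i=A_i-D_i$, \eqref{typea} gives the exponent
\[
k+\fm{C_n}{D_n}-\fm{A_0}{D_n^+}+\sum_{0<i<n}\fm{C_i-C_{i+1}}{D_i}+\fm{B-C_1}{D_0},
\]
which equals $z(D)+k+\fm B{D_0}-\fm{A_0}{D_n^+}$. This is the formula of Lemma \ref{chains} for an ordinary runner, so the proof of Proposition \ref{factor} applies unchanged. The $g$ inserted rows do not affect $T_b$: closed chains avoid them by \eqref{low}, and they cancel from $z(E)$ because $|E_i|=|E_{i-1}|$. Hence $F\Theta=\Theta\sF_{0,k}$ on $\mathcal S_k$.
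\end{proof}

\begin{lemma}\label{base}
If $A$ is $n$-restricted, then $1\otimes L(A)$ is good. (For $n=1$ the hypothesis means that $A$ is the empty partition, and we set $L(A)=A$.)
\end{lemma}

\begin{proof}
If $A$ is the empty partition, then $\vn\|A$ is a bar-core and $\vn|A$ is a core. So assume $n\gs2$, and use induction. Write $\mathrm g_1,\dots,\mathrm g_n$ for the generators in type $A^{(1)}_{n-1}$, so that $L(A)=\mathrm g_i^{(k)}L(A^-)$ for some $i$ and $k$. Since $\mathrm g_i^{(k)}$ is a bar-invariant multiple of $\mathrm g_i^k$, it suffices to realise each application of $\mathrm g_i$ by monomials in both of the other Fock spaces. If $i<n$, then $\mathrm g_i$, $\spf i$ and $\f i$ act on $A'$, $\vn\|A'$ and $\vn|A'$ by the same rule, for any tuple $A'$.

Suppose $i=n$. Then $\ell(A)<l$, since otherwise the last row of $A$, having fewer than $n$ nodes, would correspond to a bead in row $0$ which could not have come from runner $n$. So each term $A'$ of $L(A^-)$ has length less than $l$; that is, $0\in A'_1$. For such a tuple, each of
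\[
\mathrm g_n,\qquad\spf0^{(2)}\spf1\cdots\spf n,\qquad\f0\f n
\]
acts by moving one bead from some row $r$ of runner $n$ to a gap in row $r+1$ of runner $1$, with exponent $1+\fm{A'_n}{\{r\}}-\fm{A'_1}{\{r+1\}}$. For the middle operator this follows from Lemmas \ref{complete}(1) and \ref{circuit}. For the other two it follows from \eqref{typea}, taking $g=0$ and noting that the bead at position $0$ of $\vn|A'$ is blocked. The condition $0\in A'_1$ is preserved, so we can repeat this $k$ times.
\end{proof}

\begin{thm}[{\cite[Theorem 7.4]{fay}}]\label{compare}
Suppose $(\pi,A)$ is $u$-super-separated and $\pi\|A$ is restricted.
\begin{enumerate}
\item If $\rho\|A'$ occurs in $\sG(\pi\|A)$, then $(\rho,A')$ is $u$-super-separated, and $|\rho|<|\pi|$ or $\rho\dom\pi$. No partition of any other form occurs.
\item The partition $\pi|A$ is $(n+1)$-restricted, and $\Theta\sG(\pi\|A)=\mathrm G(\pi|A)$.
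\end{enumerate}
\end{thm}

\begin{proof}
Consider the finitely many $u$-super-separated pairs giving $h$-strict partitions of the same size as $\pi\|A$. Order them by setting $(\rho,A')\succcurlyeq(\pi,A)$ if $|\rho|<|\pi|$, or if $\rho\dom\pi$ and $A'\dom A$. (As above, $A'$ simply denotes another tuple.) We show by downward induction that $\sG(\pi\|A)$ is good and involves only pairs $\succcurlyeq(\pi,A)$ from this set.

First, $A$ is $n$-restricted. Otherwise it has $n$ consecutive gaps followed by a bead, starting in a row $r\gs|\pi|$. These give $h$ consecutive gaps followed by a bead in $\pi\|A$, a contradiction. Every term of $L(A)$ has length at most $\ell(A)$, so $1\otimes L(A)\in\mathcal S_{|\pi|+u}$.

Write $\Ss_\pi$ as an integer combination of products $\Sh_{k_1}\cdots\Sh_{k_s}$, and apply the same combination of the $\sF_{0,k_1}\cdots\sF_{0,k_s}$ to $1\otimes L(A)$. By Lemmas \ref{good} and \ref{base}, the result $Y$ is a good vector in $\mathcal S_u$. By Proposition \ref{factor}, it equals $\Ss_\pi\otimes L(A)$ plus terms of lower degree in $\La$. So by \eqref{kostka} it is $\pi\|A$ plus a combination of higher terms with Laurent polynomial coefficients.

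Now take the higher pairs with $\rho\|A'$ restricted, in increasing order. For each, subtract from $Y$ the bar-invariant multiple of $\sG(\rho\|A')$ which puts the coefficient of $\rho\|A'$ in $q\bbc[q]$. By induction this keeps $Y$ good and of the same form, and does not disturb coefficients already treated. The final vector is $\sG(\pi\|A)$, by Lemma \ref{recog}(1) applied to the difference. This completes the induction and proves (1). Finally, $\Theta\sG(\pi\|A)$ is bar-invariant and $\equiv\pi|A$, so Lemma \ref{recog}(2) gives (2).
\end{proof}

\begin{thebibliography}{KMPY}

\bibitem[CT]{ct}
J.~Chuang \& K.~M.~Tan, Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module, \textit{J. Algebra} \textbf{248} (2002), 765--779.

\bibitem[F1]{fwt2}
M.~Fayers, Defect $2$ spin blocks of symmetric groups and canonical basis coefficients, \textit{Represent. Theory} \textbf{26} (2022), 134--178.

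\bibitem[F2]{fay}
M.~Fayers, Comparing Fock spaces in types $A^{(1)}$ and $A^{(2)}$, \textit{Algebr. Comb.} \textbf{6} (2023), 1347--1381. Numbering follows arXiv:2207.01879.

\bibitem[FKM]{fkm}
M.~Fayers, A.~Kleshchev \& L.~Morotti, Decomposition numbers for abelian defect RoCK blocks of double covers of symmetric groups, \textit{J. London Math. Soc.} \textbf{109} (2024); arXiv:2303.03304.

\bibitem[KMPY]{kmpy}
M.~Kashiwara, T.~Miwa, J.-U.~Petersen \& C.~M.~Yung, Perfect crystals and $q$-deformed Fock spaces, \textit{Selecta Math.} \textbf{2} (1996), 415--499.

\bibitem[K]{kle}
A.~Kleshchev, On dimensions of RoCK blocks of cyclotomic quiver Hecke superalgebras, \textit{Pacific J. Math.} \textbf{336} (2025); arXiv:2411.02717.

\bibitem[KL]{kl}
A.~Kleshchev \& M.~Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, arXiv:2201.06870.

\bibitem[LLT]{llt}
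A.~Lascoux, B.~Leclerc \& J.-Y.~Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, \textit{Comm. Math. Phys.} \textbf{181} (1996), 205--263.

\bibitem[LM]{lm}
B.~Leclerc \& H.~Miyachi, Some closed formulas for canonical bases of Fock spaces, \textit{Represent. Theory} \textbf{6} (2002), 290--312.

\bibitem[LT]{lt}
B.~Leclerc \& J.-Y.~Thibon, $q$-deformed Fock spaces and modular representations of spin symmetric groups, \textit{J. Phys. A} \textbf{30} (1997), 6163--6176.

\bibitem[M]{macd}
I.~G.~Macdonald, \textit{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\end{thebibliography}

\end{document}
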